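\documentclass[11pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[An elementary proof of comparison]{An elementary proof of the comparison principle for continuous proper elliptic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\LSC}{\mathrm{LSC}}
\newcommand{\veps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\dH}{d_{\mathcal{H}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
Cirant and Payne proved the comparison principle for every gradient-free potential theory determined by a Hausdorff continuous {\em proper elliptic map}. We give a short, self-contained proof which uses no measure theory. The earlier arguments, including those which quote the theorem on sums, rest on Alexandrov's theorem and on the lemma of Jensen or S{\l}odkowski. One observation replaces both: an upper test Hessian of $a(x)+b(y)$ which almost minimizes a suitable uniformly elliptic function is almost block diagonal, because otherwise a radial barrier would produce a better one.
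\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this note is the comparison principle
\begin{equation}\label{CP}
u \leq v \ \text{on} \ \partial\Omega \ \ \Rightarrow \ \ u \leq v \ \text{in} \ \Omega
\end{equation}
on a bounded domain $\Omega \subset \R^N$, for semicontinuous functions which satisfy
\begin{equation}\label{inclusions}
(u(x), D^2u(x)) \in \Theta(x) \quad \text{and} \quad (v(x), D^2v(x)) \notin [\Theta(x)]^{\circ}, \qquad x \in \Omega,
\end{equation}
in the viscosity sense. Here $\cS(N)$ is the space of symmetric $N \times N$ matrices and $\Theta$ is a {\em proper elliptic map}. This means that each $\Theta(x)$ is a closed, non-empty, proper subset of $\R \times \cS(N)$ with
\begin{equation}\label{mono}
\Theta(x) + \cQ \subset \Theta(x), \quad \text{where} \quad \cQ := \{ (s,P) \in \R \times \cS(N) : \ s \leq 0, \ P \geq 0 \}.
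\end{equation}
Cirant and Payne \cite[Theorem 1.1]{CP21} showed that \eqref{CP} holds whenever $\Theta$ is continuous for the Hausdorff distance. Our purpose is to give a simpler proof of their theorem.

\medskip

We first recall the existing approaches. The description of elliptic equations by constraint sets is due to Krylov \cite{Kv95}. Harvey and Lawson \cite{HL09} proved comparison for constant sets in $\cS(N)$ by their {\em monotonicity-duality method}. It was extended to variable sets in \cite{CP17}, to the inclusions \eqref{inclusions} in \cite{CP21}, and to constraints involving the gradient in \cite{CPR23}. In \cite{CP21}, duality and a zero maximum principle reduce \eqref{CP} to a {\em subharmonic addition theorem}. For semi-convex functions, the latter follows from Alexandrov's theorem on almost everywhere second differentiability \cite{Al39} and from S{\l}odkowski's largest eigenvalue theorem \cite{Sl84}. The general case is reached by truncation, sup-convolution and several stability properties of subharmonics.

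A shorter route is to double the variables and quote the {\em theorem on sums} of Crandall and Ishii \cite{CI90}, \cite[Theorem 3.2]{CIL92}. It is taken in \cite[Appendix C]{HL11} for constant coefficients, and by Brustad \cite{Br20} for maps with values in $\cS(N)$, under a condition weaker than Hausdorff continuity. The difficulty then lies in the quoted theorem, which is proved from Alexandrov's theorem and Jensen's lemma \cite{Je88}. Harvey and Lawson showed that the lemmas of Jensen and S{\l}odkowski are equivalent, so the two routes have the same measure theoretic foundation. Payne and Redaelli \cite{PR25} give a complete account of it, and another proof of the theorem on sums built upon it.

\medskip

We now describe how this foundation can be dispensed with. After doubling the variables, one has a function $U(x,y) = a(x) + b(y)$ and an upper test Hessian $M_0$ for $U$. One needs a test Hessian which is {\em block diagonal} and not much larger than $M_0$. The classical argument finds it at a point where $U$ is twice differentiable. We take instead a test Hessian $M$ which almost minimizes
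$$
\lmax(M - M_0) + \sigma \tr (M - M_0), \qquad \sigma > 0 \ \text{small},
$$
among the test Hessians at all points of an open set. The first term keeps $M$ almost below $M_0$, and the second makes the expression uniformly elliptic. Since the variables of $U$ are separated, deleting the mixed term from a quadratic test function gives another test function. A mixed term therefore forces a gap between $U$ and the original test function. A radial barrier turns this gap into a test Hessian with a smaller value of the expression above. Hence the mixed term is small. This argument occupies Section \ref{sec:sums}, and in Section \ref{sec:CP} it yields the theorem of Cirant and Payne under its original hypotheses.

\begin{thm}[Comparison principle]\label{thm:CP}
Suppose that $\Theta$ is a Hausdorff continuous proper elliptic map on $\Omega$, that $u \in \USC(\overline{\Omega})$ is $\Theta$-subharmonic in $\Omega$ and that $v \in \LSC(\overline{\Omega})$ is $\Theta$-superharmonic in $\Omega$. Then \eqref{CP} holds.
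\end{thm}

The proof uses only calculus and compactness, and no result is quoted in it. In particular, it needs no almost everywhere differentiability, no estimate on the measure of a contact set, no duality and no stability theory for subharmonics. The same argument gives the variant of the theorem in which continuity is only local in the variable $r = u(x)$ (Theorem \ref{thm:local}).

\medskip

Several ingredients are borrowed. The doubling of variables and the sup-convolution in Section \ref{sec:CP} are standard \cite{JLS88, CIL92}, and Lemma \ref{lem:cont} is essentially one implication of \cite[Proposition 3.4]{CP21}. For semi-convex summands, the {\em statement} of Theorem \ref{thm:sums} is a known form of the theorem on sums (see \cite[Appendix]{CIL92}, \cite{PR25} and the related \cite[Theorem 7.1]{HL13}). The barrier argument is that of Hopf's strong maximum principle \cite{Ho27}, applied to non-smooth functions as by Calabi \cite{Ca58}, with the power function familiar from \cite[Chapter 4]{CC95}. At first order, the idea that an extremal derivative forces differentiability appears in the work of Fitzpatrick \cite{Fi84} and Preiss \cite{Pr90} on Lipschitz functions. Our contribution is the proof of Theorem \ref{thm:sums} by an almost minimal test Hessian, which we have not found in the literature.

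\section{Proper elliptic maps, test Hessians and continuity}\label{sec:prelim}

Throughout, $\Omega \subset \R^N$ is open and bounded. Functions in $\USC$ are upper semicontinuous with values in $[-\infty, \infty)$, and functions in $\LSC$ are lower semicontinuous with values in $(-\infty, \infty]$. For a symmetric matrix $A$, we write $\lmax(A)$ for its largest eigenvalue and $\|A\|$ for its operator norm. The interior of a set $X$ is $X^{\circ}$, and $B_r$ is the open ball of radius $r$ about the origin.

\subsection{Test Hessians and subharmonics}
If $f$ is defined near $z \in \R^n$ and $f(z)$ is finite, its {\em upper test Hessians} at $z$ form the set
$$
H^+_z f := \{ D^2\varphi(z) : \ \varphi \ \text{is $C^2$ near $z$, and} \ f \leq \varphi \ \text{near $z$ with equality at $z$} \}.
$$
If $f(z) = -\infty$, this set is empty. Adding a $C^2$ function $\psi$ to $f$ translates $H^+_z f$ by $D^2\psi(z)$. Freezing one variable in a test function shows that, for $U(x,y) = a(x) + b(y)$,
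\begin{equation}\label{blocks}
\begin{pmatrix} A & C \\ C^T & B \end{pmatrix} \in H^+_{(x,y)} U \ \ \Rightarrow \ \ A \in H^+_x a \ \ \text{and} \ \ B \in H^+_y b.
\end{equation}
In this notation, \cite[Definition 2.4]{CP21} reads as follows.

\begin{defn}\label{defn:sub}
Let $\Theta$ be a proper elliptic map on $\Omega$.
\begin{itemize}
\item[(a)] $u \in \USC(\Omega)$ is {\em $\Theta$-subharmonic} if $(u(x), A) \in \Theta(x)$ whenever $x \in \Omega$ and $A \in H^+_x u$.
\item[(b)] $v \in \LSC(\Omega)$ is {\em $\Theta$-superharmonic} if $(v(x), -B) \notin [\Theta(x)]^{\circ}$ whenever $x \in \Omega$ and $B \in H^+_x (-v)$.
\end{itemize}
\end{defn}

\subsection{Hausdorff continuity}
Equip $\R \times \cS(N)$ with the norm $\|(r,A)\| := \max\{|r|, \|A\|\}$. The {\em Hausdorff distance} $\dH$ between two closed sets is the infimum of those $\eta > 0$ for which each set lies in the $\eta$-neighborhood of the other. The map $\Theta$ is {\em Hausdorff continuous} if $\dH(\Theta(x), \Theta(x_0)) \to 0$ as $x \to x_0$, for every $x_0 \in \Omega$.

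\begin{lem}\label{lem:cont}
If $\Theta$ is a proper elliptic map and $\dH(\Theta(x), \Theta(y)) < \eta$, then
$$
\Theta(x) + (-\eta, \eta I) + \cQ \subset [\Theta(y)]^{\circ}.
$$
\end{lem}

\begin{proof}
Given $J \in \Theta(x)$, choose $J_1 \in \Theta(y)$ with $\|J - J_1\| < \eta$. Then $J - J_1 + (-\eta, \eta I) \in \cQ^{\circ}$. Hence $J + (-\eta, \eta I) + \cQ$ is contained in $J_1 + \cQ^{\circ}$, which is an open subset of $\Theta(y)$ by \eqref{mono}.
\end{proof}

\section{A maximum principle for sums with separated variables}\label{sec:sums}

The following result is the heart of the matter. It involves no differential inclusion.

\begin{thm}[Block diagonal test Hessians]\label{thm:sums}
Let $U(x,y) = a(x) + b(y)$ with $a, b \in C(\R^N)$, and let $O \subset \R^{2N}$ be open. Assume that the trace is bounded from below on
$$
\cM := \bigcup_{z \in O} H^+_z U.
$$
Then for each $M_0 \in \cM$ and each $\veps > 0$ there exist $(x,y) \in O$, $A \in H^+_x a$ and $B \in H^+_y b$ with
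\begin{equation}\label{sums}
\begin{pmatrix} A & 0 \\ 0 & B \end{pmatrix} \leq M_0 + \veps I.
\end{equation}
\end{thm}

For the proof, put $n := 2N$ and, given $\sigma > 0$, define
$$
g(M) := \lmax(M) + \sigma \tr M, \qquad M \in \cS(n).
$$
The function $g$ is continuous, positively homogeneous and subadditive. We begin with the barrier.

\begin{lem}[Barrier]\label{lem:barrier}
There is a constant $c > 0$, depending only on $n$ and $\sigma$, with the following property. Let $r > 0$, let $E \in \cS(n)$ satisfy $\lmax(E) = \|E\|$, and let $W \in C(\overline{B}_{3r})$ satisfy
\begin{equation}\label{gap}
W(0) = 0 \quad \text{and} \quad W(z) \leq \min\left\{ 0, \, -\tfrac12 \langle Ez, z \rangle \right\} \ \ \text{on} \ \overline{B}_{3r}.
\end{equation}
Then there exist $z_1 \in B_{3r}$ and $X \in H^+_{z_1} W$ with $g(X) \leq -c\|E\|$.
\end{lem}

\begin{proof}
If $E = 0$, take $z_1 = 0$ and $X = 0$. Otherwise, replacing $W$ by $W(r \, \cdot)/(r^2\|E\|)$ and $E$ by $E/\|E\|$, we may assume that $r = \|E\| = 1$. Let $e$ be a unit vector with $Ee = e$. For $|h| = 1/4$ one has
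$$
\langle E(e+h), e+h \rangle = 1 + 2\langle e, h \rangle + \langle Eh, h \rangle \geq 1 - \tfrac12 - \tfrac1{16} > \tfrac14,
$$
and so $W < -1/8$ on the sphere $|z - e| = 1/4$. On the shell $S := \{ 1/4 \leq |z - e| \leq 2 \} \subset \overline{B}_3$ consider
$$
\psi(z) := \tau \left( 1 - |z - e|^{-k} \right), \quad \text{where} \quad k := n - 2 + \frac{2}{\sigma} > 0 \quad \text{and} \quad \tau := \frac{4^{-k}}{8}.
$$
On the inner sphere $\psi > -1/8 > W$, and on the outer sphere $\psi > 0 \geq W$. At the origin, which belongs to $S$, one has $\psi = 0 = W$. Hence $W - \psi$ attains its maximum over $S$ at an interior point $z_1$. With $\nu := (z_1 - e)/|z_1 - e|$, this gives
$$
X := D^2\psi(z_1) = \tau k |z_1 - e|^{-k-2} \big( I - (k+2) \, \nu \otimes \nu \big) \in H^+_{z_1} W.
$$
By the choice of $k$, we have $g\big(I - (k+2) \, \nu \otimes \nu\big) = 1 + \sigma(n - k - 2) = -1$. Therefore $g(X) \leq -c$ with $c := \tau k \, 2^{-k-2}$.
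\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Since the trace is bounded from below on $\cM$, we can fix $\sigma > 0$ such that
\begin{equation}\label{sigma}
\sigma \tr(M - M_0) \geq -\veps/2 \quad \text{for every} \ M \in \cM.
\end{equation}
Let $c$ be the constant of Lemma \ref{lem:barrier}, and define $\delta > 0$ by $\delta + \delta/c = \veps/2$.

\medskip
\noindent {\bf Step 1:} {\em Choose an almost minimal test Hessian.}

The number $m := \inf_{M \in \cM} g(M - M_0)$ is finite, by \eqref{sigma} and the inequality $\lmax \geq \frac1n \tr$. Also $m \leq 0$, since $M_0 \in \cM$. Choose $z_0 \in O$ and $M \in H^+_{z_0} U$ with
\begin{equation}\label{almost_min}
g(M - M_0) < m + \delta.
\end{equation}
We may assume that $M$ is the Hessian of a {\em quadratic} test function $\varphi$. Indeed, any test function can be replaced by its second order Taylor polynomial plus a small positive multiple of $|z - z_0|^2$, and this preserves the strict inequality \eqref{almost_min}. From \eqref{sigma}, \eqref{almost_min} and $m \leq 0$ we obtain
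\begin{equation}\label{upper}
M \leq M_0 + (\veps/2 + \delta) I.
\end{equation}
Write
$$
M = \begin{pmatrix} A & 0 \\ 0 & B \end{pmatrix} + E, \qquad E = \begin{pmatrix} 0 & C \\ C^T & 0 \end{pmatrix}.
$$
By \eqref{blocks}, $A$ and $B$ are upper test Hessians of $a$ and $b$ at the two components of $z_0$.

\medskip
\noindent {\bf Step 2:} {\em Show that $E$ is small.}

Translate so that $z_0 = 0$, and fix $r > 0$ such that $\overline{B}_{3r} \subset O$ and $U \leq \varphi$ on $\overline{B}_{3r}$. Recall that $U(0) = \varphi(0)$. Because the variables of $U$ are separated, for $z = (x,y) \in \overline{B}_{3r}$ we have
$$
U(z) = U(x,0) + U(0,y) - U(0) \leq \varphi(x,0) + \varphi(0,y) - \varphi(0) = \varphi(z) - \tfrac12 \langle Ez, z \rangle.
$$
Thus $W := U - \varphi$ satisfies \eqref{gap}. The form $\langle Ez, z \rangle$ changes sign under $(x,y) \mapsto (x,-y)$, so $\lmax(E) = \|E\|$. Lemma \ref{lem:barrier} now gives a matrix $X$ with $M + X \in \cM$ and $g(X) \leq -c\|E\|$. By the definition of $m$ and the subadditivity of $g$,
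$$
m \leq g(M + X - M_0) \leq g(M - M_0) + g(X) < m + \delta - c\|E\|.
$$
Hence $\|E\| < \delta/c$. Together with \eqref{upper}, this gives $M - E \leq M_0 + \veps I$, which is \eqref{sums}.
\end{proof}

\section{The comparison principle for Hausdorff continuous maps}\label{sec:CP}

The lower bound required in Theorem \ref{thm:sums} is supplied by the {\em sup-convolution}. For $f \in \USC(\overline{\Omega})$ with $f \not\equiv -\infty$, and for $j \in \N$, set
\begin{equation}\label{supconv}
f_j(x) := \max_{\xi \in \overline{\Omega}} \left\{ f(\xi) - j|x - \xi|^2 \right\}, \qquad x \in \R^N.
\end{equation}
This function is finite and locally Lipschitz. It is bounded from above, satisfies $f_j \geq f$ on $\overline{\Omega}$, and tends to $-\infty$ as $|x| \to \infty$.

\begin{lem}\label{lem:supconv}
Let $A \in H^+_x f_j$ and let $\xi$ realize the maximum in \eqref{supconv}. Then $A \geq -2jI$. If $\xi \in \Omega$, then also $A \in H^+_{\xi} f$.
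\end{lem}

\begin{proof}
Let $\varphi$ be a test function for $f_j$ at $x$ with Hessian $A$. For small $h$, the inequality $\varphi(x+h) \geq f_j(x+h)$ gives
$$
\varphi(x+h) \geq f(\xi) - j|x + h - \xi|^2 \quad \text{and, if $\xi \in \Omega$,} \quad \varphi(x+h) \geq f(\xi + h) - j|x - \xi|^2.
$$
Both are equalities at $h = 0$, and they yield the two claims respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP}]
Suppose that $u \leq v$ on $\partial\Omega$ but $u(x_*) > v(x_*)$ for some $x_* \in \Omega$. Both of these values are then finite. Let $R := \max_{\overline{\Omega}} |x|$, and fix $\eta > 0$ so small that the functions
$$
a := u + \eta \left( |\cdot|^2 - R^2 \right) \leq u \quad \text{and} \quad b := -v
$$
satisfy $a(x_*) + b(x_*) > \eta$.

\medskip
\noindent {\bf Step 1:} {\em Double the variables and apply Theorem \ref{thm:sums}.}

For $j \in \N$, let
$$
U(x,y) := a_j(x) + b_j(y) \quad \text{and} \quad O := \left\{ (x,y) \in \R^{2N} : \ U(x,y) - j|x - y|^2 > \eta \right\}.
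$$
The open set $O$ contains $(x_*, x_*)$. The function $U(x,y) - j|x-y|^2$ tends to $-\infty$ at infinity, so it attains its maximum, necessarily in $O$. Hence
$$
M_0 := 2j \begin{pmatrix} I & -I \\ -I & I \end{pmatrix}
$$
is an upper test Hessian of $U$ at a point of $O$. By \eqref{blocks} and Lemma \ref{lem:supconv}, every upper test Hessian of $U$ has trace at least $-4Nj$. Theorem \ref{thm:sums} with $\veps = \eta/2$ provides $(x_j, y_j) \in O$, $A_j \in H^+_{x_j} a_j$ and $B_j \in H^+_{y_j} b_j$ satisfying \eqref{sums}. Evaluating \eqref{sums} on the vectors $(h,h)$, which $M_0$ annihilates, we find
\begin{equation}\label{AB}
A_j + B_j \leq \eta I.
\end{equation}

\medskip
\noindent {\bf Step 2:} {\em Locate the contact points.}

Let $\xi_j, \zeta_j \in \overline{\Omega}$ realize the maxima which define $a_j(x_j)$ and $b_j(y_j)$. Since $a \leq u$ and $(x_j, y_j) \in O$,
\begin{equation}\label{values}
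u(\xi_j) - v(\zeta_j) > \eta + j \left( |\xi_j - x_j|^2 + |x_j - y_j|^2 + |y_j - \zeta_j|^2 \right) \geq \eta + \frac{j}{3} |\xi_j - \zeta_j|^2.
\end{equation}
The left side is at most $\max u - \min v < \infty$. Along a subsequence, $\xi_j$ and $\zeta_j$ therefore converge to the same point $x_0 \in \overline{\Omega}$. By semicontinuity $u(x_0) - v(x_0) \geq \eta$, so $x_0 \in \Omega$. Using the continuity of $\Theta$ at $x_0$, fix $j$ such that
\begin{equation}\label{close}
\xi_j, \zeta_j \in \Omega \quad \text{and} \quad \dH(\Theta(\xi_j), \Theta(\zeta_j)) < \eta.
\end{equation}

\medskip
\noindent {\bf Step 3:} {\em Use the differential inclusions.}

By Lemma \ref{lem:supconv}, $A_j - 2\eta I \in H^+_{\xi_j} u$ and $B_j \in H^+_{\zeta_j}(-v)$. Definition \ref{defn:sub} gives
$$
J := (u(\xi_j), A_j - 2\eta I) \in \Theta(\xi_j) \quad \text{and} \quad J' := (v(\zeta_j), -B_j) \notin [\Theta(\zeta_j)]^{\circ}.
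$$
On the other hand, \eqref{AB} and \eqref{values} show that
\begin{equation}\label{order}
J' - J = \big( v(\zeta_j) - u(\xi_j), \ 2\eta I - A_j - B_j \big) \in (-\eta, \eta I) + \cQ.
\end{equation}
By \eqref{close} and Lemma \ref{lem:cont}, it follows that $J' \in [\Theta(\zeta_j)]^{\circ}$, a contradiction.
\end{proof}

\subsection{Continuity which is only local in $r$}
Continuity was used for the single jet $J$, whose first component is bounded independently of $j$. This gives the following variant, which contains \cite[Theorem 5.7]{CP21}.

\begin{thm}\label{thm:local}
In Theorem \ref{thm:CP}, Hausdorff continuity can be replaced by the following condition: for all $x_0 \in \Omega$ and $\rho, t > 0$ there is a neighborhood $V \subset \Omega$ of $x_0$ such that
\begin{equation}\label{local}
x, y \in V, \ \ (r,A) \in \Theta(x), \ \ |r| \leq \rho \ \ \Rightarrow \ \ (r - t, A + tI) \in \Theta(y).
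\end{equation}
\end{thm}

\begin{proof}
Repeat the proof above. By \eqref{values}, $\min v < u(\xi_j) \leq \max u$, so $|u(\xi_j)| \leq \rho$ for some $\rho$ independent of $j$. Take $t = \eta/2$ and, in place of \eqref{close}, fix $j$ with $\xi_j, \zeta_j \in V$. Then $J_1 := J + (-t, tI) \in \Theta(\zeta_j)$ by \eqref{local}, and \eqref{order} gives $J' \in J_1 + \cQ^{\circ} \subset [\Theta(\zeta_j)]^{\circ}$. This is the same contradiction.
\end{proof}

\section{Comparison for admissible solutions of gradient-free PDEs}\label{sec:PDE}

For completeness, we recall from \cite[Section 6]{CP21} how the theorem applies to an equation $F(x, u, D^2u) = 0$. Let $\Phi$ be either a proper elliptic map or the constant map $\R \times \cS(N)$, and set
$$
\Theta(x) := \{ (r,A) \in \Phi(x) : \ F(x,r,A) \geq 0 \}.
$$
A {\em $\Phi$-admissible subsolution} is a function $u$ which satisfies Definition \ref{defn:sub}(a) for this $\Theta$. A lower semicontinuous $v$ is a {\em $\Phi$-admissible supersolution} if $F(x, v(x), -B) \leq 0$ whenever $B \in H^+_x(-v)$ and $(v(x), -B) \in [\Phi(x)]^{\circ}$.

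\begin{cor}
Assume that $\Theta$ is a Hausdorff continuous proper elliptic map and that $F(x, \cdot, \cdot) > 0$ on $[\Theta(x)]^{\circ}$ for each $x \in \Omega$. Then \eqref{CP} holds for all $\Phi$-admissible subsolutions $u \in \USC(\overline{\Omega})$ and supersolutions $v \in \LSC(\overline{\Omega})$.
\end{cor}

\begin{proof}
If $B \in H^+_x(-v)$ and $(v(x), -B)$ belonged to $[\Theta(x)]^{\circ} \subset [\Phi(x)]^{\circ}$, then $F(x, v(x), -B)$ would be both positive and non-positive. So $v$ is $\Theta$-superharmonic, and Theorem \ref{thm:CP} applies.
\end{proof}

Structural conditions on $F$ and $\Phi$ which ensure these hypotheses are given in \cite[Section 6]{CP21}, together with applications to Monge--Amp\`ere type equations and to the special Lagrangian potential equation.

\end{document}
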